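\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

\title[Entire solutions of the parabolic H\'enon equation]{Universal energy estimates and the optimal Liouville theorem for the parabolic H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic H\'enon equation
\[
u_t-\Delta u=|x|^\alpha u^p\quad\text{in }\R^N\times\R,
\]
where $N\geq3$, $\alpha>-2$ and $p>1$. We prove that it has a nontrivial nonnegative solution if and only if $p\geq (N+2+2\alpha)/(N-2)$. No boundedness, decay or symmetry is assumed. This settles the Liouville conjecture for this equation, including the range where $p$ is Sobolev supercritical. The proof shows that the fractional dimension $2(N+\alpha)/(\alpha+2)$, known to govern radial steady states, also governs the energy of nonradial time-dependent solutions. We obtain as well a universal local energy estimate and universal blow-up and decay rates.
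\end{abstract}
\maketitle

\section{Introduction}

Liouville theorems are a basic source of a priori bounds, blow-up rates and decay rates for superlinear parabolic problems. For the model equation $u_t-\Delta u=u^p$, the nonexistence of positive entire solutions was proved by Bidaut-V\'eron \cite{BV} for $p<N(N+2)/(N-1)^2$, by Pol\'a\v cik and Quittner \cite{PQ} for radial solutions in the subcritical range, and by Quittner \cite{Q16} for $p<N/(N-2)$. The full range $p<(N+2)/(N-2)$ was finally reached by Quittner \cite{Q21}. The H\'enon weight $|x|^\alpha$ moves the critical exponent, and it breaks the translation invariance used in the last of these proofs.

Our subject is the equation
\begin{equation}\label{H}
u_t-\Delta u=|x|^\alpha u^p,\qquad u\geq0, \tag{$H_\alpha$}
\end{equation}
with $x\in\R^N$, $N\geq3$, $\alpha>-2$ and $p>1$. By a solution we mean a continuous function which is of class $C^{2,1}$ and satisfies \eqref{H} where $x\neq0$. It is called entire if it is defined in $\R^N\times\R$. We set
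\[
p_\alpha:=\frac{N+2+2\alpha}{N-2}.
\]

There are no positive steady states for $p<p_\alpha$. This was conjectured in \cite{PS} and proved in \cite{GW,DQ}; the analogue for systems was obtained recently in \cite{OAI}. The conjecture that the same holds for all entire solutions of \eqref{H} goes back to Phan \cite{P13}. For bounded solutions, he proved it in the radial case and for $p<\min\{p_\alpha,N(N+2)/(N-1)^2\}$. In \cite{P17} he proved it for bounded solutions when $N=2$, with a further partial result for $N\geq3$. The Fujita range $p\leq1+(\alpha+2)/N$ is also classical \cite{Pi}. As far as we know, nothing was known for nonradial solutions when $p$ exceeds both the Fujita exponent and $p_0=(N+2)/(N-2)$.

In the paper of da Silva and Moreira dos Santos \cite{SS}, the weight is read as a change of dimension. The substitution
\begin{equation}\label{subst}
u(x)=\Big(\frac{\alpha+2}{2}\Big)^{\frac2{p-1}}v\big(|x|^{\frac{\alpha+2}2}\big),
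\end{equation}
used earlier in \cite{Co}, turns radial steady states into solutions of the Lane--Emden equation in dimension
\[
M_\alpha:=\frac{2(N+\alpha)}{\alpha+2}.
\]
In \cite{SS} the convergence $M_\alpha\to2$ is used to describe these solutions for large $\alpha$. The exponent $p$ is critical in dimension $M:=2(p+1)/(p-1)$, so $p<p_\alpha$ means exactly that $M_\alpha<M$. The substitution itself is of no use for nonradial time-dependent solutions, but we show that the dimension count survives. We measure the gap between the two dimensions by
\begin{equation}\label{gamma}
\gamma:=\frac{\alpha+2}{2}\,(M-M_\alpha)=2\beta+2-N,\qquad\text{where}\quad\beta:=\frac{\alpha+2}{p-1}.
\end{equation}

\begin{theorem}\label{liouville}
Let $N\geq3$, $\alpha>-2$ and $p>1$. Then \eqref{H} has an entire solution $u\not\equiv0$ if and only if $p\geq p_\alpha$.
\end{theorem}

\begin{remark}
The existence part is classical, and the case $\alpha=0$ is the theorem of \cite{Q21}, which we do not use. The main difficulty lies in the range $\alpha>0$, $p_0\leq p<p_\alpha$. Rescaling about a point $x\neq0$ then leads to $u_t-\Delta u=u^p$, which does have positive entire solutions, so the usual blow-up arguments give no contradiction. The Kelvin transform, which is used for steady states, does not preserve the heat operator.
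\end{remark}

Theorem \ref{liouville} follows from a local estimate. We write $Q_R:=B_R\times(-R^2,R^2)$, where $B_R\subset\R^N$ is the ball of radius $R$ centered at the origin.

\begin{theorem}\label{energy}
Let $N\geq3$, $\alpha>-2$ and $1<p<p_\alpha$. There exist $\kappa\in(0,1)$ and $C>0$, depending only on $N$, $\alpha$ and $p$, such that every solution of \eqref{H} in $Q_R$ satisfies
\[
\iint_{Q_{\kappa R}}u_t^2+\frac1{R^2}\iint_{Q_{\kappa R}}\big(|\nabla u|^2+|x|^\alpha u^{p+1}\big)\leq CR^{-\gamma}.
\]
\end{theorem}

\begin{remark}
The proof has two ingredients.
\begin{enumerate}
\item[(i)] We test the local energy identity with a function supported in the paraboloid $|x|^2<\gamma(t+s)$. This is modelled on Brakke's comparison with spheres for mean curvature flow \cite{Bra}. Here the spheres expand from a point, because $M_\alpha<M$.
\item[(ii)] The only term without a sign is the radial component of the stress tensor. We bound it from above by using that parallel segments attract each other under the Newtonian potential. This principle underlies continuous Steiner symmetrization \cite{Bro,CHVY}. To the best of our recollection, a virial argument based on such segments is also the main tool of \cite{OAI} in the elliptic setting, and we claim no priority for the idea. What we add is a version that tolerates the term $u_t$, and its combination with (i).
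\end{enumerate}
\end{remark}

When $p$ is Sobolev subcritical we also get pointwise bounds. Estimates of this type were derived in \cite{P13,P17} for the exponents covered there.

\begin{theorem}\label{rates}
Let $N\geq3$, $\alpha>0$ and $1<p<p_0$. There exists $C=C(N,\alpha,p)$ such that every solution of \eqref{H} in $\R^N\times(0,T)$, $0<T\leq\infty$, satisfies
\[
u(x,t)\leq C\big(t^{-\beta/2}+(T-t)^{-\beta/2}\big),
\]
where the last term is omitted if $T=\infty$.
\end{theorem}

Section \ref{sec:L1} contains the energy identities and the $L^1$ bounds. In Section \ref{sec:stress} we estimate the radial stress, and in Section \ref{sec:energy} we prove Theorem \ref{energy}. Theorems \ref{liouville} and \ref{rates} are deduced in Section \ref{sec:proofs}.

\section{Energy identities and estimates for the $L^1$-norms}\label{sec:L1}

In Sections \ref{sec:L1}--\ref{sec:energy} we assume that $p<p_\alpha$, so that $\gamma>0$. Equation \eqref{H} is invariant under
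\begin{equation}\label{scaling}
u\mapsto\lambda^\beta u(\lambda x,\lambda^2t),
\end{equation}
and so is the estimate in Theorem \ref{energy}. We may therefore fix
\[
\rho:=2\sqrt\gamma+8,\qquad R_0:=\rho+2,
\]
and let $u$ be a solution in $Q_{R_0}$. Except in the proofs of Lemmas \ref{reg} and \ref{identities}, constants depend only on $N$, $\alpha$ and $p$. We define
\[
P:=|x|^\alpha u^{p+1},\qquad E:=\frac{|\nabla u|^2}2-\frac P{p+1},\qquad S:=\nabla u\otimes\nabla u-E\,\mathrm{Id},
\]
and call $S$ the stress tensor. Since $1/M=1/2-1/(p+1)$, a direct computation gives
\begin{equation}\label{algebra}
\begin{aligned}
E&=\frac PM+\frac12\big(|\nabla u|^2-P\big),\\
\tr S+\frac{\alpha P}{p+1}&=\frac\gamma M\,P-\frac{N-2}2\big(|\nabla u|^2-P\big).
\end{aligned}
\end{equation}
This is where the dimension $M_\alpha$ enters. Up to the factor $(\alpha+2)/2$, the coefficient $\gamma/M$ equals $1-M_\alpha/M$, the Pohozaev coefficient of the Lane--Emden equation in dimension $M_\alpha$.

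The first lemma is needed only to handle the axis $x=0$.

\begin{lemma}\label{reg}
The function $u$ solves \eqref{H} in the sense of distributions, and $u_t$ and $|x||\nabla u|$ are locally bounded in $Q_{R_0}$.
\end{lemma}

\begin{proof}
Let $\eta_\varepsilon(x)$ be a standard cutoff, equal to $0$ in $B_\varepsilon$ and to $1$ outside $B_{2\varepsilon}$. Since $u$ is locally bounded and $\int(|\nabla\eta_\varepsilon|+|\Delta\eta_\varepsilon|)=O(\varepsilon^{N-2})$, the equation holds in distributions.

Choose $q>N/2$ with $|x|^\alpha\in L^q_{loc}$. By parabolic $L^q$ estimates, $u_t$ and $D^2u$ belong to $L^q_{loc}$. The difference quotients $w$ of $u$ in time are thus uniformly bounded in $L^q_{loc}$. They are weak solutions of $w_t-\Delta w=Vw$, with $|V|\leq C|x|^\alpha$ locally. For potentials in $L^\infty_tL^q_x$ with $q>N/2$, the local supremum of $|w|$ is controlled by its $L^q$ norm on a larger cylinder \cite{AS}. Hence $u_t$ is locally bounded.

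It follows that $|\Delta u|\leq C|x|^{-2}$ locally. The interior gradient estimate in $B_{|x|/2}(x)$ gives $|\nabla u|\leq C/|x|$.
\end{proof}

\begin{lemma}\label{identities}
Let $\varphi\in C^2_c(Q_{R_0})$ be radial in $x$. Then
\begin{align}
\iint\varphi\big(|\nabla u|^2-P\big)&=\frac12\iint(\varphi_t+\Delta\varphi)u^2,\label{id1}\\
\iint\varphi\,u_t^2&=\iint\Big(\varphi_tE+S:D^2\varphi+\frac{\alpha P}{p+1}\,\frac{x\cdot\nabla\varphi}{|x|^2}\Big).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Where $x\neq0$, Schauder estimates allow us to differentiate the equation in time, and
\[
E_t=\dv(u_t\nabla u)-u_t^2,\qquad \dv S=u_t\nabla u+\frac{\alpha P}{p+1}\frac x{|x|^2}.
\]
Test \eqref{H} with $\eta_\varepsilon\varphi u$, the first identity above with $\eta_\varepsilon\varphi$, and the second with $\eta_\varepsilon\nabla\varphi$. By Lemma \ref{reg} and the bound $|\nabla\varphi|\leq C|x|$, all terms containing derivatives of $\eta_\varepsilon$ are $O(\varepsilon^{N-2}+\varepsilon^{N+\alpha})$. Letting $\varepsilon\to0$ we obtain \eqref{id1} and
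\begin{align*}
\iint\varphi\,u_t^2&=\iint\big(\varphi_tE-u_t\nabla u\cdot\nabla\varphi\big),\\
-\iint u_t\nabla u\cdot\nabla\varphi&=\iint\Big(S:D^2\varphi+\frac{\alpha P}{p+1}\frac{x\cdot\nabla\varphi}{|x|^2}\Big).
\end{align*}
Together these give \eqref{id2}.
\end{proof}

\begin{lemma}\label{mass}
We have
\[
\sup_{|t|\leq3}\int_{B_\rho}u(x,t)\,dx\leq C,\qquad \int_{-2}^2\int_{B_{\rho-1}}|x|^\alpha u^p\leq C.
\]
\end{lemma}

\begin{proof}
Fix $x_0$ with $|x_0|=1$. Let $\chi\in C_c^\infty(B_{1/2}(x_0)\times(4,7))$ be a cutoff equal to $1$ on $A:=B_{1/4}(x_0)\times(5,6)$. Test \eqref{H} with $\chi^k$, where $k\geq2p/(p-1)$ is an integer. The weight is bounded below on the support of $\chi$, so
\[
\iint u^p\chi^k\leq C\iint u\chi^{k-2}\leq C\Big(\iint u^p\chi^k\Big)^{1/p}.
\]
Hence $\iint_Au\leq C$.

Let $\mathsf p$ be the Dirichlet heat kernel of $B_{\rho+1}$. Since $u$ is a nonnegative supersolution of the heat equation, for $(y,t')\in A$ and $|t|\leq3$ we have
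\[
u(y,t')\geq\int_{B_\rho}\mathsf p(t'-t,y,x)u(x,t)\,dx\geq c\int_{B_\rho}u(x,t)\,dx.
\]
Integration over $A$ gives the first bound. The second follows by testing \eqref{H} with a cutoff supported in $B_\rho\times(-3,3)$ and equal to $1$ on $B_{\rho-1}\times(-2,2)$.
\end{proof}

\section{Estimates for the radial stress}\label{sec:stress}

The goal of this section is an upper bound for $x\cdot Sx$ at a fixed time. We begin with an inequality for Newtonian potentials.

Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$, and let $f\geq0$ be a $C^1$ function with compact support. On $\R^N\times(0,\infty)$ consider the measure
\[
d\sigma=\mathbf 1_{\{f(x)>\tau\}}\,dx\,d\tau,
\]
whose marginal in $x$ is $f\,dx$. Fix a unit vector $\xi$ and $\delta>0$. If $f(x)>\tau$, let $I(x,\tau)$ be the connected component of $\{f>\tau\}\cap(x+\R\xi)$ that contains $x$. It is a bounded open segment, and $f=\tau$ at its endpoints. We call it \emph{short} if its length is at most $\delta$, and \emph{long} otherwise. Let $\mathcal L_\xi$ be the set of pairs $(x,\tau)$ whose segment is long, and put
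\[
b(x,\tau):=\begin{cases}\big(x-\text{midpoint of }I(x,\tau)\big)\cdot\xi&\text{if $I(x,\tau)$ is short},\\ 0&\text{if $I(x,\tau)$ is long}.\end{cases}
\]
Then $|b|\leq\delta$. The function $b$ is measurable, because the positions of the endpoints are semicontinuous in $(x,\tau)$.

\begin{lemma}\label{segments}
The potential $U=\Gamma*f$ satisfies
\[
\int_{\R^N}\Big((\partial_\xi U)^2-\frac12|\nabla U|^2\Big)dx\leq\int b\,\partial_\xi U\,d\sigma.
\]
\end{lemma}

\begin{proof}
Set $a(x,\tau):=x\cdot\xi-b(x,\tau)$. Since $\partial_\xi\Gamma$ is odd and locally integrable,
\begin{equation}\label{pairs}
2\int a\,\partial_\xi U\,d\sigma=\iint\big(a(x,\tau)-a(y,\tau')\big)\,\partial_\xi\Gamma(x-y)\,d\sigma(x,\tau)\,d\sigma(y,\tau'),
\end{equation}
and the double integral converges absolutely. We claim that it is nonpositive.

By Fubini's theorem we may fix $\tau$, $\tau'$ and two distinct lines parallel to $\xi$. On these lines $\Gamma(x-y)=G((x-y)\cdot\xi)$, where $G$ is smooth, even and decreasing on $(0,\infty)$. Convolution with the indicator $\mathbf 1_r$ of $(-r,r)$ preserves these properties, since
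\[
(G*\mathbf 1_r)'(s)=G(s+r)-G(s-r).
\]
Now split both superlevel sets into their components.
\begin{itemize}
\item Two short segments with centers $a,a'$ and half-lengths $r,r'$ contribute $(a-a')(G*\mathbf 1_r*\mathbf 1_{r'})'(a-a')\leq0$.
\item A short segment and a point $a'$ of a long segment contribute the integrand $(a-a')(G*\mathbf 1_r)'(a-a')\leq0$.
\item Two points $a,a'$ of long segments contribute the integrand $(a-a')G'(a-a')\leq0$.
\end{itemize}
This proves the claim. By \eqref{pairs},
\[
\int f\,(x\cdot\xi)\,\partial_\xi U\,dx\leq\int b\,\partial_\xi U\,d\sigma.
\]
Finally, write $f=-\Delta U$ and integrate by parts, using $|\nabla U|=O(|x|^{1-N})$. The left-hand side becomes $\int\big((\partial_\xi U)^2-\frac12|\nabla U|^2\big)$.
\end{proof}

We apply this lemma in small balls. Fix $\psi_0=\eta^k$, where $0\leq\eta\in C_c^\infty(B_1)$, $k\geq p/(p-1)$ is an integer and $\int\psi_0^2=1$. Note that $\psi_0^{1-1/p}$ is Lipschitz.

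\begin{lemma}\label{ball}
Let $|t|\leq2$, $0<\ell\leq1$ and $|z|\leq\rho-2$. Put $B=B_\ell(z)$ and $\psi(x)=\psi_0((x-z)/\ell)$. Then, at time $t$,
\[
\int\psi^2\,x\cdot Sx\leq C\ell\int_B\big(|\nabla u|^2+P+u_t^2\big)+C\ell^{-3N}\int_B\big(u^2+|x|^\alpha u^p\big).
\]
\end{lemma}

\begin{proof}
If $|z|<2\ell$, then $|x\cdot Sx|\leq C\ell^2(|\nabla u|^2+P)$ in $B$ and we are done. So let $|z|\geq2\ell$. In $B$ the weight is then comparable to $K:=|z|^\alpha$, and its gradient is bounded by $CK/\ell$. Set
\[
Y:=\int_B\big(|\nabla u|^2+P+u_t^2\big),\qquad Z:=\int_Bu^2,\qquad\delta:=\ell^2.
\]

\smallskip
\noindent\emph{Step 1: localization.} Define
\[
v:=\psi u,\qquad f:=\psi|x|^\alpha u^p,\qquad g:=\psi u_t+2\dv(u\nabla\psi)-u\Delta\psi.
\]
Then $-\Delta v=f-g$, so that $U:=\Gamma*f=v+W$ with $W:=\Gamma*g$. We have $\|D^2W\|_2=\|g\|_2$. Moreover $\|\nabla W\|_2$ is the norm of $g$ in the dual of $\mathcal D^{1,2}(\R^N)$, and $\|\phi\|_{L^2(B)}\leq C\ell\|\nabla\phi\|_2$ in that space. Therefore
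\begin{equation}\label{norms}
\begin{aligned}
\|\nabla v\|_2&\leq C\big(Y^{1/2}+\ell^{-1}Z^{1/2}\big),\\
\|\nabla W\|_2&\leq C\big(\ell Y^{1/2}+\ell^{-1}Z^{1/2}\big),\\
\|D^2W\|_2&\leq C\big(\ell^{-1}Y^{1/2}+\ell^{-2}Z^{1/2}\big).
\end{aligned}
\end{equation}
Let $\xi$ be a unit vector. Since $\nabla U=\psi\nabla u+u\nabla\psi+\nabla W$, Lemma \ref{segments}, \eqref{norms} and Young's inequality give
\begin{equation}\label{step1}
\int\psi^2\Big((\partial_\xi u)^2-\frac12|\nabla u|^2\Big)\leq\int b\,\partial_\xi v\,d\sigma+\int b\,\partial_\xi W\,d\sigma+C\big(\ell Y+\ell^{-3}Z\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: the term with $W$.} We use $|b|\leq\delta$ and test $-\Delta U=f$ with $|\nabla W|\in\mathcal D^{1,2}(\R^N)$. By \eqref{norms},
\begin{equation}\label{step2}
\int b\,\partial_\xi W\,d\sigma\leq\delta\int f|\nabla W|\leq\delta\|\nabla U\|_2\|D^2W\|_2\leq C\big(\ell Y+\ell^{-3}Z\big).
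\end{equation}

\smallskip
\noindent\emph{Step 3: the term with $v$.} We can write $v=wf^{1/p}$, where
\[
w:=\psi^{1-1/p}|x|^{-\alpha/p},\qquad\Lip(w)\leq CK^{-1/p}\ell^{-1}.
\]
Let $I$ be a short segment at level $\tau$, with endpoints $x_\pm$. Then $v(x_\pm)=\tau^{1/p}w(x_\pm)$. Integrating by parts along $I$,
\[
\int_Ib\,\partial_\xi v=|I|\,\frac{v(x_+)+v(x_-)}2-\int_Iv\leq\int_I\big(\tau^{1/p}w-v+\delta\tau^{1/p}\Lip(w)\big).
\]
We sum over the short segments and integrate over lines and levels. On $\mathcal L_\xi$ we use $b=0$ and $0\leq(\tau^{1/p}w-v)+v$. This yields
\[
\int b\,\partial_\xi v\,d\sigma\leq\int\big(\tau^{1/p}w-v\big)d\sigma+\delta\Lip(w)\int f^{1+1/p}dx+\int_{\mathcal L_\xi}v\,d\sigma.
\]
The first term on the right equals
\[
\frac p{p+1}\int wf^{1+1/p}-\int vf=-\frac1{p+1}\int vf=-\frac1{p+1}\int\psi^2P.
\]
The second is at most $C\delta\ell^{-1}\int_BP\leq C\ell Y$. Combining this with \eqref{step1} and \eqref{step2}, we get
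\begin{equation}\label{step3}
\int\psi^2\,\xi\cdot S\xi\leq C\big(\ell Y+\ell^{-3}Z\big)+\int_{\mathcal L_\xi}v\,d\sigma
\end{equation}
for every unit vector $\xi$.

\smallskip
\noindent\emph{Step 4: long segments are rare.} If $(x,\tau)\in\mathcal L_\xi$, then $f>\tau$ on one of the two segments $x\pm[0,\delta/2]\xi$. Hence
\[
\mathbf 1_{\mathcal L_\xi}(x,\tau)\leq\frac4\delta\int_{\delta/4<|s|<\delta/2}\mathbf 1_{\{f>\tau\}}(x+s\xi)\,ds.
\]
We integrate over $\xi\in\mathbb S^{N-1}$ and use polar coordinates, Chebyshev's inequality and Lemma \ref{mass}:
\begin{align*}
\int_{\mathbb S^{N-1}}\mathbf 1_{\mathcal L_\xi}(x,\tau)\,d\xi&\leq C\delta^{-N}|\{f>\tau\}|\leq C\delta^{-N}\tau^{-1/p}\int f^{1/p}\\
&\leq C\delta^{-N}\tau^{-1/p}K^{1/p}.
\end{align*}
Since $p>1$, the function $\tau^{-1/p}$ is integrable at $0$. Thus
\begin{equation}\label{step4}
\int_{\mathbb S^{N-1}}\int_{\mathcal L_\xi}v\,d\sigma\,d\xi\leq C\delta^{-N}K^{1/p}\int vf^{1-1/p}\leq C\ell^{-2N}\int_B|x|^\alpha u^p.
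\end{equation}

The spherical cap $\{|\xi-z/|z||\leq\ell\}$ has measure at least $c\ell^{N-1}$. By \eqref{step4}, it contains a direction $\xi$ with
\[
\int_{\mathcal L_\xi}v\,d\sigma\leq C\ell^{-3N}\int_B|x|^\alpha u^p.
\]
For $x\in B$ we have $|x-|z|\xi|\leq C\ell$, and therefore
\[
x\cdot Sx\leq|z|^2\,\xi\cdot S\xi+C\ell\big(|\nabla u|^2+P\big).
\]
The lemma now follows from \eqref{step3}.
\end{proof}

\begin{proposition}\label{stress}
Let $|t|\leq2$ and $0<\ell\leq1$. Let $\omega\geq0$ be a Lipschitz function supported in $B_{\rho-2}$, and let $\Omega_\ell$ be the $\ell$-neighborhood of its support. Then, at time $t$,
\[
\int\omega\,x\cdot Sx\leq C\Lip(\omega)\Big(\ell\int_{\Omega_\ell}\big(|\nabla u|^2+P+u_t^2\big)+\ell^{-3N}\int_{\Omega_\ell}\big(u^2+|x|^\alpha u^p\big)\Big).
\]
\end{proposition}

\begin{proof}
Note that $\|\omega\|_\infty\leq C\Lip(\omega)$. Multiply the inequality of Lemma \ref{ball} by $\ell^{-N}\omega(z)$ and integrate in $z$. We obtain the assertion with $\omega$ replaced on the left by
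\[
\omega_\ell(x):=\ell^{-N}\int\omega(z)\,\psi_0^2\Big(\frac{x-z}\ell\Big)dz.
\]
The difference $\omega-\omega_\ell$ vanishes outside $\Omega_\ell$ and is bounded by $\ell\Lip(\omega)$. Since $|x\cdot Sx|\leq C(|\nabla u|^2+P)$, the result follows.
\end{proof}

\section{Energy levels on paraboloids and proof of Theorem \ref{energy}}\label{sec:energy}

For $1\leq s\leq2$, set
\[
D_s:=\{(x,t):\ t<s,\ |x|^2<\gamma(t+s)\},\qquad\Phi(s):=\iint_{D_s}\big(|\nabla u|^2+P+u_t^2\big).
\]
These sets increase with $s$ and lie in $B_{2\sqrt\gamma}\times(-2,2)$. By Lemma \ref{reg}, $\Phi(2)<\infty$. We shall use the following elementary fact: there is $\varepsilon_0\in(0,1)$ such that, if $1\leq s<s+h\leq2$, then at each time the $\varepsilon_0h$-neighborhood of the slice of $D_s$ is contained in the slice of $D_{s+h}$.

\begin{proposition}\label{absorb}
There exist $A,C>0$ such that
\[
\Phi(s)\leq\frac12\Phi(s')+C(s'-s)^{-A}\qquad\text{for all }1\leq s<s'\leq2.
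\]
\end{proposition}

\begin{proof}
Put $h:=(s'-s)/3$. Let $\theta(t)$ be smooth and nonincreasing, with $\theta=1$ for $t\leq s$, $\theta=0$ for $t\geq s+h$, and $|\theta^{(j)}|\leq Ch^{-j}$ for $j=1,2$. Define
\[
\zeta:=\big(\gamma(t+s+h)-|x|^2\big)_+,\qquad\varphi:=\theta\zeta^6.
\]
Then $\varphi$ is supported in $\overline{D_{s+h}}$, and
\begin{gather*}
\varphi_t=\theta'\zeta^6+6\gamma\theta\zeta^5,\qquad\nabla\varphi=-12\,\theta\zeta^5x,\\
D^2\varphi=-12\,\theta\zeta^5\,\mathrm{Id}+120\,\theta\zeta^4\,x\otimes x.
\end{gather*}
Identity \eqref{id2} becomes
\[
\iint\theta\zeta^6u_t^2=\iint\Big\{\theta'\zeta^6E+6\theta\zeta^5\Big[\gamma E-2\tr S-\frac{2\alpha P}{p+1}\Big]+120\,\theta\zeta^4\,x\cdot Sx\Big\}.
\]
By \eqref{algebra}, the square bracket equals
\[
-\frac\gamma M\,P+\Big(\frac\gamma2+N-2\Big)\big(|\nabla u|^2-P\big).
\]
Moreover, $\theta'\leq0$ gives $\theta'E\leq\frac12\theta'(|\nabla u|^2-P)$. Writing $2P=(|\nabla u|^2+P)-(|\nabla u|^2-P)$, we arrive at
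\[
\iint\theta\zeta^6u_t^2+\frac{3\gamma}M\iint\theta\zeta^5\big(|\nabla u|^2+P\big)\leq120\iint\theta\zeta^4\,x\cdot Sx+\iint\widetilde\varphi\,\big(|\nabla u|^2-P\big),
\]
where $\widetilde\varphi=\frac12\theta'\zeta^6+c_1\theta\zeta^5$ for a constant $c_1$. By \eqref{id1}, the last integral is at most $Ch^{-2}\iint_{D_{s+h}}u^2$. On $D_s$ we have $\theta=1$ and $\zeta\geq\gamma h$. Since $\gamma>0$, it follows that
\begin{equation}\label{main1}
c\,h^6\,\Phi(s)\leq120\iint\theta\zeta^4\,x\cdot Sx+Ch^{-2}\iint_{D_{s+h}}u^2.
\end{equation}

Let $\ell:=\varepsilon h^6$, where $\varepsilon\in(0,\varepsilon_0)$ will be fixed below. We apply Proposition \ref{stress} at each time with $\omega=\theta\zeta^4$, whose Lipschitz constant in $x$ is bounded. Integrating in $t$ and using Lemma \ref{mass} and $h^{-2}\leq\ell^{-3N}$, we deduce from \eqref{main1} that
\begin{equation}\label{main2}
h^6\,\Phi(s)\leq C\ell\,\Phi(s')+C\ell^{-3N}\Big(1+\iint_{D_{s+2h}}u^2\Big).
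\end{equation}

It remains to estimate the $L^2$ norm. For $0<r\leq\ell$, let $u^{(r)}$ be a standard mollification of $u$ in $x$ at scale $r$. At each time, the squared $L^2$ norm of $u-u^{(r)}$ on the slice of $D_{s+2h}$ is at most $Cr^2\int|\nabla u|^2$, the integral being taken over the slice of $D_{s'}$. By Lemma \ref{mass}, the squared $L^2$ norm of $u^{(r)}$ on the same slice is at most $Cr^{-N}$. Hence
\[
\iint_{D_{s+2h}}u^2\leq Cr^2\,\Phi(s')+Cr^{-N}.
\]
With $r=\ell^{(3N+1)/2}$, inequality \eqref{main2} gives
\[
\Phi(s)\leq C\varepsilon\,\Phi(s')+Ch^{-6}\,\ell^{-3N-N(3N+1)/2},
\]
where $C$ does not depend on $\varepsilon$. We conclude by fixing $\varepsilon$ so small that $C\varepsilon\leq1/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{energy}}]
Choose $\lambda\in(0,1)$ with $2\lambda^A>1$, and set $s_j:=2-\lambda^j$ for $j\geq0$. Iterating Proposition \ref{absorb}, we find
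\[
\Phi(1)\leq2^{-n}\Phi(2)+C(1-\lambda)^{-A}\sum_{j=0}^{n-1}(2\lambda^A)^{-j}.
\]
Since $\Phi(2)<\infty$, letting $n\to\infty$ gives $\Phi(1)\leq C$.

The set $D_1$ contains $Q_{r_0}$, where $r_0=\frac12\min\{1,\sqrt\gamma\}$. This proves the theorem for $R=R_0$, with $\kappa=r_0/R_0$. The general case follows from \eqref{scaling} and the identity $N-2-2\beta=-\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{liouville} and \ref{rates}}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{liouville}}]
Let $p<p_\alpha$ and let $u$ be an entire solution. Since $\gamma>0$, letting $R\to\infty$ in Theorem \ref{energy} shows that $u_t\equiv0$. So $u$ does not depend on $t$, and the same theorem gives
\[
\int_{B_{\kappa R}}|x|^\alpha u^{p+1}\,dx\leq CR^{-\gamma}\qquad\text{for all }R>0.
\]
Therefore $u\equiv0$.

Now let $p\geq p_\alpha$, that is, $M_\alpha\geq M$. Let $v$ be the solution of
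\[
v''+\frac{M_\alpha-1}r\,v'+|v|^{p-1}v=0,\qquad v(0)=1,\quad v'(0)=0.
\]
It decreases as long as it is positive. If it had a first zero $R$, then $v'(R)\neq0$, whereas the Pohozaev identity in dimension $M_\alpha$ reads
\[
\frac12R^{M_\alpha}v'(R)^2=\Big(1-\frac{M_\alpha}M\Big)\int_0^Rv^{p+1}r^{M_\alpha-1}dr\leq0.
\]
Hence $v>0$ in $[0,\infty)$, and \eqref{subst} defines a bounded positive steady state of \eqref{H}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rates}}]
We use the doubling lemma \cite[Lemma 5.1]{PQS} for the parabolic distance $|x-x'|+|t-t'|^{1/2}$. Let $d(t):=\min\{t,T-t\}^{1/2}$. The lemma states that, if $F\geq0$ is continuous in $\R^N\times(0,T)$ and $Fd>2k$ at some point, then there is a point $X$ at which $Fd>2k$ and such that $F\leq2F(X)$ within distance $k/F(X)$ of $X$.

Suppose the theorem is false. Applying the lemma to $F=u^{1/\beta}$, we find solutions $u_k$ and points $(x_k,t_k)$ with the following property. If $\mu_k:=u_k(x_k,t_k)^{1/\beta}$, then
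\[
v_k(y,s):=\mu_k^{-\beta}u_k\big(x_k+y/\mu_k,\ t_k+s/\mu_k^2\big)
\]
is defined for $|y|+|s|^{1/2}\leq k$, and there it satisfies
\[
0\leq v_k\leq2^\beta,\qquad v_k(0,0)=1,\qquad\partial_sv_k-\Delta v_k=|y+y_k|^\alpha v_k^p,
\]
where $y_k:=\mu_kx_k$.

If $(y_k)$ has a bounded subsequence, parabolic estimates give in the limit a translate of a nontrivial entire solution of \eqref{H}. As $p<p_0<p_\alpha$, this contradicts Theorem \ref{liouville}.

Otherwise $\lambda_k:=|y_k|^{\alpha/2}\to\infty$. The functions $v_k(y/\lambda_k,s/\lambda_k^2)$ solve the same type of equation with coefficient $|y_k+y/\lambda_k|^\alpha|y_k|^{-\alpha}$, which tends to $1$ locally uniformly. A subsequence converges to a nontrivial entire solution of $(H_0)$. As $p<p_0$, this again contradicts Theorem \ref{liouville}.
\end{proof}

\end{document}
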